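\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^n_+}
\newcommand{\cRp}{\overline{\mathbb{R}^n_+}}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\Lipc}{\mathrm{Lip}_c}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[A short proof of the half-space Liouville theorem]
{A short proof of the half-space Liouville theorem for anisotropic minimal graphs with free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

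\begin{abstract}
We give a short proof of a theorem of Wang, Wei, Xia and Zhang: a solution of the anisotropic minimal surface equation on a half-space, with free boundary and with a linear bound on one side, is affine. We also recover their gradient estimate. Beyond calculus, the proof uses only the Euclidean Sobolev inequality and, in the last step, the De Giorgi--Nash theorem.
\end{abstract}

\maketitle

\section{Introduction}

Fix a \emph{uniformly elliptic integrand} $F$ on $\R^{n+1}$. By this we mean a positively one-homogeneous function which, away from the origin, is positive and $C^2$ with $\bar D^2(F^2)$ positive definite. It need not be even. Setting
\[
f(y):=F(-y,1),\qquad y\in\R^n,
\]
the anisotropic area of the graph of a function $u$ equals $\int f(Du)\dx$. Over the half-space $\Rp=\{x_1>0\}$, critical points of this functional satisfy the \emph{anisotropic minimal surface equation}
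\begin{equation}\label{AMSE}
\Div\big(Df(Du)\big)=0\quad\text{in }\Rp,
\end{equation}
together with the \emph{free boundary condition}
\begin{equation}\label{FB}
\ip{Df(Du)}{e_1}=0\quad\text{on }\partial\Rp.
\end{equation}
As in \cite{WWXZ}, solutions are understood to be $C^2$ up to the boundary.

On the whole of $\R^n$, solutions with one-sided linear growth are affine. This follows from the interior gradient estimates of Bombieri--De Giorgi--Miranda \cite{BDM} for the area and of Simon \cite{Simon} for general $F$; see also \cite{LU,Trudinger}. For $n\ge4$ the examples of Mooney--Yang \cite{MY} show that a growth assumption is needed. Our purpose is to give a simpler proof of the half-space version, due to Wang--Wei--Xia--Zhang.

\begin{theorem}[{\cite[Theorem 1.1]{WWXZ}}]\label{Thm:Liouville}
Let $F$ be a uniformly elliptic integrand and let $u$ be a $C^2$-solution of \eqref{AMSE}, \eqref{FB}. Suppose that, for some $\beta\ge0$,
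\begin{equation}\label{growth}
u(x)>-\beta(1+|x|)\quad\text{for all }x\in\cRp.
\end{equation}
Then $u$ is affine.
\end{theorem}

As noted in \cite{WWXZ}, a change of integrand going back to De Philippis--Maggi \cite{DPM} extends the result to every contact angle. Below, $\nu$ is the upward unit normal of the graph.

\begin{corollary}[{\cite[Corollary 1.2]{WWXZ}}]\label{Cor}
Theorem \ref{Thm:Liouville} remains true if \eqref{FB} is replaced by $\ip{\bar DF(\nu)}{e_1}=-\omega_0$ on $\partial\Rp$, for a constant $\omega_0\in(-F(e_1),F(-e_1))$.
\end{corollary}

The substance of Theorem \ref{Thm:Liouville} is a gradient estimate, which we also prove in full. Write $B_{r,+}(x)=B_r(x)\cap\Rp$.

\begin{theorem}[{\cite[Theorem 1.4]{WWXZ}}]\label{Thm:gradient}
There is $C=C(n,F)$ such that every $C^2$-solution of \eqref{AMSE}, \eqref{FB} satisfies
\[
|Du(x_0)|\le\exp\Big(C+\frac Cr\Big(\sup_{B_{r,+}(x_0)}u-u(x_0)\Big)\Big)
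\quad\text{for all }x_0\in\cRp,\ r>0.
\]
\end{theorem}

The proof in \cite{WWXZ} combines an $L^1$-bound for $\log W_f$, where $W_f=f(Du)$, with a mean value inequality on the graph $\Sigma$. Most of the work lies in the latter. It requires the Jacobi equations, the anisotropic geometry of $\partial\Sigma$, the second variation formula, a trace estimate, the Michael--Simon inequality \cite{MS}, two-sided area bounds from minimality and relative isoperimetric inequalities, and Moser iteration. The Liouville theorem is then deduced from the estimates of Lieberman--Trudinger \cite{LT} for nonlinear oblique problems. The sequel \cite{WWXZ2} adapts the same integral method. In the absence of boundary, a mean value inequality can also be derived from the Federer--Fleming isoperimetric theorem and Moser iteration, see Yang \cite{Yang}.

We use none of the tools just listed. In place of a mean value inequality we prove a density estimate: for every $p_0\in\Sigma$,
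\begin{equation}\label{density}
\Hn\big(\big\{p\in\Sigma:\ |p-p_0|<\tfrac12,\ W_f(p)>\tfrac12W_f(p_0)\big\}\big)\ge c(n,F)>0.
\end{equation}
It comes from two observations, in which $h$ is the second fundamental form of $\Sigma$.
\begin{itemize}
\item The field $X=Df(Du)$ is divergence free and tangent to $\partial\Rp$. Hence $(DX)X$ has divergence $\tr((DX)^2)$ and is again tangent to $\partial\Rp$. A single test function then controls both $\nabla\log W_f$ and $h$ on a superlevel set of $W_f$ by the \emph{area} of that set.
\item Since all of $h$ is controlled, a Sobolev inequality with $|h|$ in place of the mean curvature is enough. This follows from the Euclidean inequality by projecting $\Sigma$ to the coordinate hyperplanes. We split $\Sigma$ according to the terms of Euler's identity $F(\nu)=\sum_j\nu_jF_j(\nu)$. The only projection for which $\partial\Sigma$ could cause trouble is the one along $e_1$, and by \eqref{FB} the corresponding term vanishes on $\partial\Sigma$.
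\end{itemize}

Several ideas are taken from earlier work. That $W_f$ is a subsolution with vanishing conormal derivative is the key observation of \cite{WWXZ}, preceded in the capillary case by Ural'tseva \cite{Ural} and Gerhardt \cite{Gerhardt}; Lemma \ref{Lem:identity} is a quick derivation of its weak form. The vector identity used there is classical, and is applied to anisotropic equations in, e.g., \cite{ACCFM}. Section \ref{Sec:3} is Trudinger's argument \cite{Trudinger}, also used in \cite[Section 3]{WWXZ}, in condensed form. The proof of \eqref{density} is a variant of De Giorgi's level set method \cite{DG}, which has long been used for gradient bounds (cf.\ \cite{LU}). Projections appear in the much deeper anisotropic Michael--Simon inequalities of De Philippis--Pigati \cite{DPP}, who build on ideas of Almgren, and of Firester--Tsiamis \cite{FT}. The passage from bounded gradient to flatness is Moser's argument \cite{Moser} combined with a reflection.

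\medskip
\noindent\emph{Plan of the paper.} Section \ref{Sec:2} contains the notation and the energy inequality, and Section \ref{Sec:3} the $L^1$-bound. The density estimate is proved in Section \ref{Sec:4}, and the results above in Section \ref{Sec:5}.

\section{Preliminaries}\label{Sec:2}

We write $D$ and $\bar D$ for derivatives in $\R^n$ and $\R^{n+1}$, and $F_j=\partial F/\partial z_j$. The letters $c,C$ denote positive constants depending only on $n$ and $F$. By $\Lipc$ we mean the Lipschitz functions on $\cRp$ with compact support; \emph{they need not vanish on $\partial\Rp$}.

If $n=1$, then \eqref{AMSE} and \eqref{FB} force $u'$ to equal the unique minimum point of $f$, and both theorems are trivial. So let $n\ge2$. Besides the area formula, we quote two textbook results.
\begin{itemize}
\item[(S)] \emph{Sobolev inequality} \cite[Theorem 7.10]{GT}. A compactly supported Lipschitz function $G$ on $\R^n$ satisfies $\|G\|_{L^{n/(n-1)}}\le C(n)\|DG\|_{L^1}$. By even reflection, the same holds on $\Rp$ for $G\in\Lipc$.
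\item[(L)] \emph{De Giorgi--Nash Liouville theorem} (let the outer radius tend to infinity in \cite[Theorem 8.22]{GT}). If $a(x)$ is a bounded, measurable, uniformly positive definite matrix on $\R^n$, then every bounded weak solution $v\in W^{1,2}_{\rm loc}(\R^n)$ of $\Div(aDv)=0$ is constant.
\end{itemize}

\subsection{Elliptic integrand}
Multiplying $F$ by a positive constant does not affect \eqref{AMSE} or \eqref{FB}, so we assume
\begin{equation}\label{normal}
F\ge n+2\quad\text{on }\mathbb S^n.
\end{equation}
From now on $u$ is a $C^2$-solution of \eqref{AMSE}, \eqref{FB}, and $\Sigma$ is its graph over $\cRp$. We identify functions on $\Sigma$ with functions on $\cRp$, and put
\begin{gather*}
W=\sqrt{1+|Du|^2},\qquad \nu=W^{-1}(-Du,1),\qquad g=I+Du\otimes Du,\\
W_f=f(Du),\qquad w=\log W_f,\qquad X=Df(Du),\qquad A=D^2f(Du).
\end{gather*}
Integrals over subsets of $\Sigma$ are taken with respect to $\mathrm d\Hn=W\dx$. The tangential gradient $\nabla$ and the second fundamental form $h$ satisfy
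\[
|\nabla\varphi|^2=\ip{g^{-1}D\varphi}{D\varphi}\ge W^{-2}|D\varphi|^2,\qquad
|h|^2=|\nabla\nu|^2=W^{-2}\tr\big((g^{-1}D^2u)^2\big).
\]

By homogeneity, $\bar DF(\nu)=(-X,F_{n+1}(\nu))$ and $W_f=F(\nu)W=\ip X{Du}+F_{n+1}(\nu)$. Therefore
\begin{equation}\label{first}
1\le W\le W_f\le CW,\qquad |X|\le C,\qquad \ip X{Du}\ge W-C.
\end{equation}
Next, $W\ip{A\xi}\xi$ is the value of the quadratic form $\bar D^2F(\nu)$ at $(\xi,0)$. By ellipticity this form is nonnegative with kernel $\R\nu$. The component of $(\xi,0)$ orthogonal to $\nu$ has squared length $|\xi|^2-W^{-2}\ip\xi{Du}^2=\ip{g^{-1}\xi}\xi$. Hence
\begin{equation}\label{second}
c\,g^{-1}\le WA\le C\,g^{-1}.
\end{equation}
Finally, for symmetric matrices $S$ and $A\ge B\ge0$ we have $\tr(ASAS)\ge\tr(BSAS)\ge\tr(BSBS)$, because $SAS$ and $SBS$ are nonnegative. Since $DX=A\,D^2u$, the choice $S=D^2u$, $B=cW^{-1}g^{-1}$ gives
\begin{equation}\label{curv}
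\tr\big((DX)^2\big)\ge c|h|^2.
\end{equation}

\subsection{Anisotropic minimal graph}
Conditions \eqref{AMSE} and \eqref{FB} say that $\Div X=0$ and that the component $X_1$ vanishes on $\partial\Rp$. Thus
\begin{equation}\label{weak}
\int_{\Rp}\ip X{D\varphi}\dx=0\quad\text{for all }\varphi\in\Lipc.
\end{equation}

\begin{lemma}\label{Lem:identity}
For all $\varphi\in\Lipc$,
\[
\int_{\Rp}\Big(\varphi\tr\big((DX)^2\big)+\ip{A\,DW_f}{D\varphi}\Big)\dx=0.
\]
\end{lemma}

\begin{proof}
Let $Y$ be a smooth divergence free field with $Y_1=0$ on $\partial\Rp$. Then $(DY)Y=\sum_jY_j\partial_jY$ has divergence $\tr((DY)^2)$. Its first component $Y_1\partial_1Y_1+\sum_{j\ge2}Y_j\partial_jY_1$ vanishes on $\partial\Rp$. So
\[
\int_{\Rp}\Big(\varphi\tr\big((DY)^2\big)+\ip{(DY)Y}{D\varphi}\Big)\dx=0.
\]
The same holds for the $C^1$ field $X$. Indeed, extend $X_1$ oddly and $X_2,\dots,X_n$ evenly in $x_1$. The extension is locally Lipschitz and divergence free, its radial mollifications are admissible as $Y$, and dominated convergence applies. It remains to note that $(DX)X=A\,D^2u\,X=A\,DW_f$.
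\end{proof}

\begin{lemma}[Energy inequality]\label{Lem:energy}
Let $k\ge0$ and $v=(1-k/W_f)_+$. For all $\eta\in\Lipc$,
\[
\int_{\Sigma\cap\{W_f>k\}}\eta^2\big(|\nabla w|^2+v|h|^2\big)\le C\int_{\Sigma\cap\{W_f>k\}}|\nabla\eta|^2.
\]
\end{lemma}

\begin{proof}
Take $\varphi=(W_f-k)_+\eta^2=vW_f\eta^2$ in Lemma \ref{Lem:identity}. Since $DW_f=W_fDw$ and $0\le v\le1$, we get, with all integrals over $\{W_f>k\}$,
\begin{align*}
\int\eta^2\Big(W_f^2\ip{ADw}{Dw}+vW_f\tr\big((DX)^2\big)\Big)\dx
&=-2\int v\eta W_f^2\ip{ADw}{D\eta}\dx\\
&\le\int W_f^2\Big(\tfrac12\eta^2\ip{ADw}{Dw}+2\ip{AD\eta}{D\eta}\Big)\dx.
\end{align*}
Absorb the first term on the right. By \eqref{first} and \eqref{second}, $W_f^2\ip{AD\psi}{D\psi}\dx$ is comparable to $|\nabla\psi|^2\,\mathrm d\Hn$ for any $\psi$. Together with \eqref{curv}, this proves the lemma.
\end{proof}

\section{Integral estimate}\label{Sec:3}

\begin{lemma}\label{Lem:L1}
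Let $x_0\in\cRp$ with $u(x_0)=0$. Put $p_0=(x_0,0)$ and $L=\sup_{B_{4,+}(x_0)}u\ge0$. Then
\[
\int_{\Sigma\cap\{|p-p_0|<1\}}w\le C(1+L).
\]
\end{lemma}

\begin{proof}
Let $\tau:\R\to[0,\infty)$ be continuous, nondecreasing and piecewise linear, and let $0\le\psi\in\Lipc$. Taking $\varphi=\tau(u)\psi$ in \eqref{weak} and using \eqref{first}, we find
\begin{equation}\label{test}
\int_\Sigma\tau'(u)\psi\le C\int_{\Rp}\big(\tau'(u)\psi+\tau(u)|D\psi|\big)\dx,
\end{equation}
where $\tau'=0$ at the corners of $\tau$. Put $\rho=|x-x_0|$, and let $\Sigma_r$ be the graph over $\Omega_r=\{\rho<r,\ u>-r\}\subset\cRp$.

First, \eqref{test} with $\tau(t)=(t+3)_+$ and $\psi=(4-\rho)_+$ gives
\[
\Hn(\Sigma_3)\le C(1+L).
\]
Second, $\eta=(\min\{3-\rho,\,3+u\})_+$ vanishes outside $\Sigma_3$, is at least $1$ on $\Sigma_2$, and has $|\nabla\eta|\le1$. So Lemma \ref{Lem:energy} with $k=0$ gives
\[
\int_{\Sigma_2}|\nabla w|^2\le C\Hn(\Sigma_3).
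\]
Third, use \eqref{test} with $\tau(t)=\min\{(t+1)_+,2\}$ and $\psi=(2-\rho)_+w$. As $0\le w\le CW$ and $|Dw|\le W|\nabla w|$,
\[
\int_{\Sigma\cap\{|p-p_0|<1\}}w\le C\int_{\Omega_2}(w+|Dw|)\dx\le C\int_{\Sigma_2}\big(1+|\nabla w|^2\big)\le C(1+L).\qedhere
\]
\end{proof}

\section{Density estimate}\label{Sec:4}

\subsection{Sobolev inequality}

\begin{lemma}\label{Lem:Sobolev}
Let $\kappa=\frac n{n-1}$. For all $0\le\varphi\in\Lipc$,
\[
\|\varphi\|_{L^\kappa(\Sigma)}\le C\int_\Sigma\big(|\nabla\varphi|+\varphi|h|\big).
\]
\end{lemma}

\begin{proof}
For $j=1,\dots,n+1$ put $a_j=(\nu_jF_j(\nu)-1)_+$. Then $a_j\le C$ and $|\nabla a_j|\le C|h|$. By Euler's identity and \eqref{normal},
\[
\sum_ja_j\ge F(\nu)-(n+1)\ge1.
\]
It therefore suffices to fix $j$ and to show that $\zeta=a_j\varphi$ satisfies
\begin{equation}\label{piece}
\|\zeta\|_{L^\kappa(\Sigma)}\le C\int_\Sigma|\nabla\zeta|.
\end{equation}

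Let $\pi:\Sigma\to P$ delete the $j$-th coordinate, where $P=\R^n$ if $j=1$ and $P=\cRp$ if $j\ge2$. The singular values of $\mathrm d\pi$ are $1,\dots,1,|\nu_j|$. On the compact set $K=\spt\zeta\subset\Sigma$ we have $\nu_jF_j(\nu)\ge1$, hence $|\nu_j|\ge c$. If $j=1$, then $K$ does not meet $\partial\Sigma$, where $F_1(\nu)=-X_1=0$. If $j\ge2$, then $\pi$ preserves the coordinate $x_1$. In both cases, by the inverse function theorem, $\pi$ maps a neighborhood in $\Sigma$ of each point of $K$ diffeomorphically onto a relatively open subset of $P$.

In particular the fibers $K_y=K\cap\pi^{-1}(y)$ are finite, and we can sum over the sheets:
\[
G(y)=\sum_{p\in K_y}\zeta(p),\qquad y\in P.
\]
A finite partition of unity subordinate to the above neighborhoods shows that $G$ is Lipschitz with compact support in $P$. By the chain rule,
\[
|DG(y)|\le\sum_{p\in K_y}\frac{|\nabla\zeta(p)|}{|\nu_j(p)|}\quad\text{for a.e. }y.
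\]
The Jacobian of $\pi$ is $|\nu_j|$, so the area formula yields
\[
\int_P|DG|\,\mathrm dy\le\int_\Sigma|\nabla\zeta|,\qquad
c\int_\Sigma\zeta^\kappa\le\int_P\sum_{p\in K_y}\zeta(p)^\kappa\,\mathrm dy\le\int_PG^\kappa\,\mathrm dy.
\]
Now (S), applied to $G$, gives \eqref{piece}.
\end{proof}

\subsection{Superlevel sets}

\begin{proposition}\label{Prop:density}
The estimate \eqref{density} holds at every point $p_0=(x_0,u(x_0))$ of $\Sigma$.
\end{proposition}

\begin{proof}
For $0<s\le\frac12$ put
\[
E_s=\{p\in\Sigma:\ |p-p_0|<s,\ W_f(p)>(1-s)W_f(p_0)\},\qquad m(s)=\Hn(E_s).
\]
We have to show $m(\frac12)\ge c$. Fix $s$ and choose
\[
k=(1-s)W_f(p_0),\qquad v=(1-k/W_f)_+,\qquad\eta=(s-|p-p_0|)_+,\qquad\varphi=\eta v.
\]
The function $\varphi$ vanishes outside $E_s$. Moreover $v^2\le v\le1$, and almost everywhere $|\nabla v|\le|\nabla w|$ and $|\nabla\eta|\le\mathbf 1_{\{|p-p_0|<s\}}$. So Lemma \ref{Lem:energy} gives
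\[
\int_{E_s}\big(|\nabla\varphi|+\varphi|h|\big)^2\le3\int_{E_s}\big(1+\eta^2|\nabla w|^2+\eta^2v|h|^2\big)\le Cm(s).
\]
By Lemma \ref{Lem:Sobolev} and the Cauchy--Schwarz inequality, $\|\varphi\|_{L^\kappa(\Sigma)}\le Cm(s)$. On $E_{s/2}$ we have $\eta\ge\frac s2$ and $v\ge1-\frac{1-s}{1-s/2}\ge\frac s2$. Therefore
\begin{equation}\label{halving}
m(s)\ge c\,s^2\,m(s/2)^{\frac{n-1}n}.
\end{equation}

Consider the finite number
\[
Q=\inf_{0<s\le1/2}s^{-2n}m(s).
\]
Since $u$ and $W_f$ are locally Lipschitz, there is $\delta>0$, depending on $u$ and $x_0$, such that each $E_s$ contains the graph over $B_{\delta s,+}(x_0)$. Thus $m(s)\ge c(\delta s)^n$, and so $Q>0$. Inserting $m(s/2)\ge Q(s/2)^{2n}$ into \eqref{halving} gives $m(s)\ge c\,Q^{\frac{n-1}n}s^{2n}$ for all $s$, that is, $Q\ge c\,Q^{\frac{n-1}n}$. Hence $Q\ge c^n$, a bound which no longer involves $\delta$, and $m(\frac12)\ge4^{-n}c^n$.
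\end{proof}

\section{Proof of the main results}\label{Sec:5}

\begin{proof}[Proof of Theorem \ref{Thm:gradient}]
Replacing $u$ by $\frac4r\big(u(\frac r4\,\cdot)-u(x_0)\big)$ and $x_0$ by $\frac4rx_0$, we may assume $r=4$ and $u(x_0)=0$. We have $w\ge0$ everywhere, and $w\ge w(x_0)-\log2$ on the set in \eqref{density}. By Proposition \ref{Prop:density} and Lemma \ref{Lem:L1},
\[
c\,\big(w(x_0)-\log2\big)_+\le\int_{\Sigma\cap\{|p-p_0|<1\}}w\le C\Big(1+\sup_{B_{4,+}(x_0)}u\Big).
\]
Since $|Du|\le W_f=e^w$, the estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Liouville}]
The function $-u$ solves \eqref{AMSE}, \eqref{FB} for the uniformly elliptic integrand $(z',z_{n+1})\mapsto F(-z',z_{n+1})$. Applying Theorem \ref{Thm:gradient} to it and using \eqref{growth}, we get
\[
|Du(x)|\le\exp\Big(C+\frac Cr\big(\beta(1+|x|+r)+u(x)\big)\Big).
\]
As $r\to\infty$ this gives $|Du|\le e^{C(1+\beta)}$ on $\cRp$. By \eqref{second}, $A$ is then bounded and uniformly positive definite.

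Let $2\le i\le n$ and $\varphi\in C_c^\infty(\R^n)$. Test \eqref{weak} with $\partial_i\varphi$ and integrate by parts in the tangential variable $x_i$:
\[
\int_{\Rp}\ip{A\,D(\partial_iu)}{D\varphi}\dx=0.
\]
Let $R$ be the reflection in $\partial\Rp$. Extend $\partial_iu$ evenly, and set $A(x)=RA(Rx)R$ for $x_1<0$. Adding the last identity for $\varphi$ and for $\varphi\circ R$, we see that the extension is a bounded, locally Lipschitz weak solution of $\Div(A\,D\,\cdot\,)=0$ on $\R^n$. By (L) it is constant. So every second derivative of $u$ other than $\partial_1^2u$ vanishes. Equation \eqref{AMSE} now reads $A_{11}\partial_1^2u=0$, and $A_{11}>0$. Hence $D^2u\equiv0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Let $e=e_1$ if $\omega_0\le0$ and $e=-e_1$ otherwise. Put $t=|\omega_0|/F(e)\in[0,1)$ and $b=t\bar DF(e)$. Euler's identity gives $\ip b{e_1}=-\omega_0$, and convexity gives $\ip bz\le tF(z)$ for all $z$. So $F-\ip b\cdot$ is positive away from the origin and has the same Hessian as $F$; thus it is a uniformly elliptic integrand. For this integrand $u$ solves \eqref{AMSE} and \eqref{FB}, and Theorem \ref{Thm:Liouville} applies.
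\end{proof}

\end{document}
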